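\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Exponential bases on admissible multi-tiles]{Riesz Bases of Exponentials on Admissible Multi-tiles, One Tile at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cabrelli and Carbajal that every admissible lattice multi-tile $\Omega\subset\R^d$, bounded or not, has a Riesz basis of exponentials. The proof is an induction on the tiling level, in which each step is one subtraction and one division. It uses no fiberization, matrices or determinants. The same induction gives explicit Riesz bounds, and frames of exponentials on admissible submulti-tiles.
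\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the existence of Riesz bases of exponentials on admissible multi-tiles directly from ordinary Fourier series.

Write $e_\gamma(x)=e^{2\pi i\langle\gamma,x\rangle}$, and let $\Omega\subset\R^d$ have finite positive measure. A family $\{e_\gamma\}_{\gamma\in\Gamma}$ is called a \textbf{Riesz basis} of $L^2(\Omega)$ when its span is dense and there are $A,B>0$ with
\[
A\sum_{\gamma}|c_\gamma|^2\le\Big\|\sum_{\gamma}c_\gamma e_\gamma\Big\|_{L^2(\Omega)}^2\le B\sum_{\gamma}|c_\gamma|^2
\qquad\text{for all }(c_\gamma)\in\ell^2(\Gamma).
\]
Kozma, Nitzan and Olevskii \cite{KNO} showed that some sets have no such basis; see also the recent preprints \cite{OC,W}.

The basic positive example is a set that tiles by a lattice $\Lambda$, for which the dual lattice $H$ gives an orthogonal basis \cite{F}. Grepstad and Lev \cite{GL} found Riesz bases for bounded sets with null boundary that tile $k$ times by $\Lambda$. Kolountzakis \cite{K} removed the condition on the boundary, using systems of the form
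\[
E(H;a_1,\dots,a_k)=\{e_{a_j+h}: h\in H,\ 1\le j\le k\}.
\]
Agora, Antezana and Cabrelli \cite{AAC15} then exhibited an unbounded $2$-tile with no Riesz basis of this form. Cabrelli and Carbajal showed that boundedness can nevertheless be weakened to an arithmetic condition, \emph{admissibility} (Definition~\ref{adm}). Their result is the one we prove.

\begin{theorem}[{\cite[Theorem 1.1]{CC}}]\label{main}
Let $\Lambda\subset\R^d$ be a full lattice with dual $H$, and let $\Omega\subset\R^d$ be measurable, with $0<|\Omega|<\infty$. Suppose that
\begin{enumerate}
\item[(i)] $\Omega$ is a $k$-tile for $\Lambda$,
\item[(ii)] $\Omega$ is $(n,v)$-admissible for $\Lambda$, for some $n\in\N$ and $v\in H$.
\end{enumerate}
Then $E(H;a_1,\dots,a_k)$, with $a_j=(j-1)v/n$, is a Riesz basis of $L^2(\Omega)$.
\end{theorem}

The earlier proofs known to us have two parts. First, the Riesz basis property is converted into the uniform invertibility of a measurable family of $k\times k$ matrices, one for each coset of $\Lambda$. Then this uniform invertibility is verified. In \cite{CC} the first part comes from the theory of shift-invariant spaces, and the second from a reduction to finitely many Vandermonde matrices. Frederick and Okoudjou \cite[Theorem 2.1 and \S3]{FO} use Poisson summation and known bounds for Vandermonde matrices with separated nodes. The theorem also follows from the general characterizations of Cabrelli, Hare and Molter \cite{CHM}, in terms of the Bohr compactification, and of Agora, Antezana and Carbajal \cite{AAC26}, in terms of a determinant on $\mathbb T^{k\times k}$.

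The proof below needs neither part. With $z=e_{v/n}$, the task is to write each $f\in L^2(\Omega)$ uniquely as
\[
f=m_0+z\,(m_1+m_2z+\dots+m_{k-1}z^{k-2})
\]
with $\Lambda$-periodic coefficients. The key observation is that \emph{this problem does not change when a bounded periodic function is subtracted from $z$}. If we allow $z$ to be more general than an exponential, we may therefore assume that it vanishes on a fundamental domain contained in $\Omega$. On that domain we read off $m_0$. Outside it we divide by $z$, and are left with the same problem on a $(k-1)$-tile. The only results quoted are that the exponentials form an orthogonal basis on a torus, and the bounded inverse theorem. Remark~\ref{bounds} replaces the latter by an explicit estimate.

Several ingredients come from earlier work. The frequencies are those of \cite{CC}. The formulation with periodic coefficients and the lexicographic choice of a fundamental domain are from \cite[Lemmas 1 and 2]{K}. Separation of the values of $z$ is used in \cite[\S3]{FO}. Subtracting and dividing is Newton's scheme of divided differences, applied here to functions instead of numbers. Related recursions, carried out on the Paley--Wiener side, appear in the work of Behmard, Faridani and Walnut on unions of shifted lattices \cite{BF,BFW}, and in that of Debernardi and Lev on polytopes \cite{DL}. Our contribution is the inductive proof of Proposition~\ref{key}.

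Section~\ref{pre} contains the definitions and two elementary facts about periodic functions. Theorem~\ref{main} is proved in Section~\ref{mul}. Section~\ref{sub} applies the same argument to frames.

\section{Preliminaries}\label{pre}

Fix $\Lambda=M\Z^d$ with $M$ invertible, and put
\[
D=M[0,1)^d,\qquad H=\{h\in\R^d:\langle h,\lambda\rangle\in\Z\text{ for all }\lambda\in\Lambda\}.
\]
Two points are \textbf{congruent} if their difference lies in $\Lambda$. Periodic always means $\Lambda$-periodic.

\subsection{Multi-tiles and admissible sets}

For a measurable set $\Omega$ and $\omega\in D$, let $\Lambda_\omega=\{\lambda\in\Lambda:\omega+\lambda\in\Omega\}$.

\begin{definition}
Let $k\ge1$ be an integer. The set $\Omega$ is a \textbf{$k$-tile} for $\Lambda$ if $\#\Lambda_\omega=k$ for almost every $\omega\in D$.
\end{definition}

\begin{definition}[\cite{CC}]\label{adm}
Let $n\in\N$ and $v\in H$. The set $\Omega$ is \textbf{$(n,v)$-admissible} for $\Lambda$ if the map $\lambda\mapsto\langle v,\lambda\rangle \bmod n$ is injective on $\Lambda_\omega$ for almost every $\omega\in D$.
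\end{definition}

The cosets $\omega+\Lambda$ on which these conditions fail form a periodic null set, which we discard from $\R^d$ once and for all. Thus a $k$-tile contains exactly $k$ points of every coset, and admissibility says that
\begin{equation}\label{adm2}
\langle v,x-y\rangle\in\Z\setminus n\Z\qquad\text{for all distinct congruent }x,y\in\Omega .
\end{equation}

\subsection{Periodic functions}

Let $\cP$ be the Hilbert space of periodic measurable functions $m$ with $\|m\|^2=\int_D|m|^2<\infty$, identified when they agree almost everywhere. By the theory of Fourier series, $\{|D|^{-1/2}e_h\}_{h\in H}$ is an orthonormal basis of $\cP$.

\begin{lemma}\label{tile}
Let $\Omega$ be a $k$-tile.
\begin{enumerate}
\item[(a)] Every $m\in\cP$ satisfies $\int_\Omega|m|^2=k\|m\|^2$.
\item[(b)] There is a $1$-tile $F\subset\Omega$, and each $g\in L^2(F)$ is the restriction of exactly one element of $\cP$.
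\end{enumerate}
\end{lemma}

\begin{proof}
Cutting $\Omega$ along the translates of $D$ gives $\int_\Omega|m|^2=\int_D|m(\omega)|^2\,\#\Lambda_\omega\,d\omega$, which is (a). For (b), let $\succ$ be the lexicographic order of $\R^d$. The measurable set
\begin{equation}\label{F}
F=\Omega\setminus\bigcup_{\lambda\in\Lambda,\ \lambda\succ0}(\Omega+\lambda)
\end{equation}
consists of the least point of $\Omega$ in each coset, so it is a $1$-tile. The only periodic extension of $g$ is $\sum_{\lambda}(g\chi_F)(\cdot+\lambda)$. It has the same norm as $g$, by the computation in (a) applied to $F$.
\end{proof}

\section{Multi-tiles and Riesz bases}\label{mul}

\begin{proposition}\label{key}
Let $\Omega$ be a $k$-tile and $\delta>0$. Let $z:\Omega\to\mathbb C$ be a bounded measurable function such that
\begin{equation}\label{sep}
|z(x)-z(y)|\ge\delta\qquad\text{for all distinct congruent }x,y\in\Omega .
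\end{equation}
Then for each $f\in L^2(\Omega)$ there are unique $m_0,\dots,m_{k-1}\in\cP$ such that
\begin{equation}\label{rep}
f=m_0+m_1z+\dots+m_{k-1}z^{k-1}\qquad\text{a.e.\ on }\Omega .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $k$. Take $F$ from Lemma~\ref{tile}(b). If $k=1$, then $F=\Omega$ and the lemma is the claim. Let $k\ge2$, so that $\Omega'=\Omega\setminus F$ is a $(k-1)$-tile.

We may assume that $z=0$ on $F$. Indeed, let $c$ be the periodic extension of $z|_F$, which is bounded, and replace $z$ by $z-c$. This preserves \eqref{sep}, since $c$ is periodic. It does not affect the conclusion, since $p(t)\mapsto p(t-c)$ permutes the polynomials of degree less than $k$ with coefficients in $\cP$, its inverse being $p(t)\mapsto p(t+c)$.

Every point of $\Omega'$ is congruent to a point of $F$, so \eqref{sep} now gives $|z|\ge\delta$ on $\Omega'$. Hence \eqref{rep} is equivalent to the two equations
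\[
m_0=f\quad\text{on }F,\qquad\quad
m_1+m_2z+\dots+m_{k-1}z^{k-2}=\frac{f-m_0}{z}\quad\text{on }\Omega'.
\]
The first has exactly one solution $m_0\in\cP$, by Lemma~\ref{tile}(b). The right side of the second is then in $L^2(\Omega')$, by Lemma~\ref{tile}(a). So the second also has exactly one solution, by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $z=e_{v/n}$. For distinct congruent $x,y\in\Omega$, condition \eqref{adm2} says that $z(x)/z(y)$ is an $n$-th root of unity other than $1$. Such a root is at distance at least $4/n$ from $1$, so \eqref{sep} holds with $\delta=4/n$. The operator
\begin{equation}\label{S}
S:\cP^k\to L^2(\Omega),\qquad S(m_0,\dots,m_{k-1})=\sum_{j=0}^{k-1}m_jz^j,
\end{equation}
is bounded by Lemma~\ref{tile}(a) and bijective by Proposition~\ref{key}. Hence its inverse is bounded. The vectors with one entry $e_h$, $h\in H$, and all other entries zero form an orthogonal basis of $\cP^k$ and have equal norms. Their images $e_hz^j=e_{h+jv/n}$ therefore form a Riesz basis of $L^2(\Omega)$.
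\end{proof}

The proof of the theorem is complete. The rest of the note records what else the induction gives.

\begin{remark}\label{bounds}
In Theorem~\ref{main} one can take
\[
A=\frac{|D|}{k!\,n^{2k-2}},\qquad B=k^2|D|.
\]
For $p(t)=\sum_jm_jt^j$, put $N(p)=\sum_j\|m_j\|$. Lemma~\ref{tile}(a) gives $\|p(z)\|_{L^2(\Omega)}\le\sqrt k\,N(p)$, and the value of $B$ follows by Cauchy--Schwarz and Parseval. For $A$, it suffices to show that the polynomial $p$ representing $f$ satisfies
\[
N(p)\le C_k\|f\|_{L^2(\Omega)},\qquad C_k=\sqrt{k!}\;n^{k-1}.
\]
This is clear for $k=1$. Let $k\ge2$, which forces $n\ge2$. Let $m$ and $c$ be the periodic extensions of $f|_F$ and $z|_F$, and let $q$ be the polynomial representing $g=(f-m)/(z-c)$ on $\Omega'$. By uniqueness, $p(t)=m+(t-c)q(t)$. Moreover,
\[
\|g\|_{L^2(\Omega')}\le\frac n4\Big(\|f\|_{L^2(\Omega')}+\sqrt{k-1}\,\|f\|_{L^2(F)}\Big)\le\frac{n\sqrt k}{4}\,\|f\|_{L^2(\Omega)}.
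\]
Since $|c|=1$, induction yields
\[
N(p)\le\|m\|+2N(q)\le\Big(1+\frac{n\sqrt k}{2}\,C_{k-1}\Big)\|f\|_{L^2(\Omega)}\le C_k\|f\|_{L^2(\Omega)}.
\]
\end{remark}

\begin{example}
For this basis, the power of $n$ in $A$ cannot be improved. The interval $[0,k)$ is an $(n,1)$-admissible $k$-tile for $\Z$ whenever $n\ge k$. The function $(e_{1/n}-1)^{k-1}$ has a coefficient equal to $1$, and its modulus on $[0,k)$ is at most $(2\pi k/n)^{k-1}$. So every lower Riesz bound is at most $k(2\pi k/n)^{2k-2}$.
\end{example}

\begin{remark}
Admissibility served only to verify \eqref{sep}. The proof therefore shows that $E(H;0,a,\dots,(k-1)a)$ is a Riesz basis on any $k$-tile on which $e_a$ satisfies \eqref{sep}. That admissibility can be relaxed to a separation condition is already known; see \cite[Theorem 4.5]{AAC26}.
\end{remark}

\section{Submulti-tiles and frames}\label{sub}

A measurable set $\Omega$ is a \textbf{$k$-subtile} if $\#\Lambda_\omega\le k$ for almost every $\omega\in D$. A family $\{e_\gamma\}$ is a \textbf{frame} of $L^2(\Omega)$ if $\sum_\gamma|\langle f,e_\gamma\rangle|^2$ lies between two fixed positive multiples of $\|f\|_{L^2(\Omega)}^2$ for all $f$. Cabrelli and Carbajal obtain the next result by enlarging $\Omega$ to an admissible multi-tile. The induction applies to $\Omega$ as it stands.

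\begin{theorem}[{\cite[\S4]{CC}}]
Let $\Omega$ be an $(n,v)$-admissible $k$-subtile of positive measure, and let $a_j=(j-1)v/n$. Then $E(H;a_1,\dots,a_k)$ is a frame of $L^2(\Omega)$.
\end{theorem}

\begin{proof}
The computation in Lemma~\ref{tile}(a) now gives $\int_\Omega|m|^2\le k\|m\|^2$, so the operator $S$ in \eqref{S} is bounded. The set $F$ in \eqref{F} contains exactly one point of each coset that meets $\Omega$. Thus $F=\Omega$ if $k=1$, and $\Omega\setminus F$ is a $(k-1)$-subtile otherwise. Each $g\in L^2(F)$ still has the periodic extension $\sum_\lambda(g\chi_F)(\cdot+\lambda)\in\cP$, which is bounded if $g$ is, although it may have other extensions too.

With this choice of extension, the existence part of the proof of Proposition~\ref{key} applies unchanged. Hence $S$ is onto, and its adjoint $S^*$ is bounded above and below. By Parseval's identity in $\cP^k$,
\[
\sum_{j=1}^{k}\sum_{h\in H}|\langle f,e_{a_j+h}\rangle|^2=|D|\,\|S^*f\|^2,
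\]
which gives the frame inequalities. A frequency occurs at most $k$ times in this sum, so removing repetitions changes only the constants.
\end{proof}

\end{document}
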